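\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The index of Fermat curves and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$ be an integer and $K$ a number field. We determine the possible indices of the curves $ax^n+by^n+cz^n=0$ over $K$ that have points over every completion of $K$. They are the divisors of $n$, except when $n$ is even and $K$ contains the roots of unity of order $2^{v_2(n)}$, in which case they are the divisors of $n/2$. Each of them is the index of all the members of a one-parameter family defined over $\Q$. When $K=\Q$ and $n$ is squarefree, almost all of these curves have the largest possible index.
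\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field and $n\geq 3$ an integer. By a Fermat curve of exponent $n$ over $K$ we mean a plane curve $C$ with equation
\begin{equation}\label{fermat}
ax^n+by^n+cz^n=0,\qquad a,b,c\in K^*.
\end{equation}
It is \emph{locally soluble} if $C(K_v)$ is nonempty for every place $v$ of $K$. It is a counterexample to the Hasse principle if, in addition, $C(K)$ is empty. Its \emph{index} $I(C/K)$ is the greatest common divisor of the degrees of its closed points. The index measures the extent of the failure: a locally soluble curve of index $d$ is a counterexample to the Hasse principle over every finite extension of $K$ whose degree is not a multiple of $d$.

The classical counterexample is Selmer's cubic $3x^3+4y^3+5z^3=0$ (\cite{Selmer}). Kraus proved that, for each odd prime $p$, the counterexamples of exponent $p$ over $\Q$ fall into infinitely many isomorphism classes (\cite{Kraus2025}, Theorem 1).

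We treat every exponent and every number field, and we find all the indices that occur. Write $n=2^kn_0$ with $n_0$ odd, and put
$$\nu(n,K)=\begin{cases} n/2&\text{if $k\geq 1$ and $K$ contains the $2^k$-th roots of unity,}\\ n&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{T1} Let $n\geq 3$ be an integer and $K$ a number field.
\begin{itemize}
\item[1)] The index of a locally soluble Fermat curve of exponent $n$ over $K$ divides $\nu(n,K)$.
\item[2)] Let $d$ be a positive divisor of $\nu(n,K)$. There exist a nonzero integer $r$ and a rational function $Q\in\Q(t)$, with no zero or pole in $\Q$, such that for every $t\in\Q$ the curve
$$x^n-rz^n=Q(t)y^n$$
is locally soluble over $\Q$ and has index $d$ over $K$. These curves fall into infinitely many $K$-isomorphism classes.
\end{itemize}
\end{theorem}

Since $\nu(n,K)>1$, this gives infinitely many counterexamples for each pair $(n,K)$. The case $K=\Q$, $n=d=p$ contains Kraus's theorem.

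One may then ask which index is the usual one. Let $E(H)$ be the set of triples of nonzero integers $(a,b,c)\in[-H,H]^3$ for which the curve \eqref{fermat} is locally soluble over $\Q$.

\begin{theorem}\label{T2} Let $p$ be an odd prime dividing $n$. There exists $\eta>0$ such that $p$ divides $I(C/\Q)$ for all but $O\left(|E(H)|(\log H)^{-\eta}\right)$ of the triples in $E(H)$. In particular, if $n\geq 3$ is squarefree, the proportion of triples in $E(H)$ for which $I(C/\Q)=\nu(n,\Q)$ tends to $1$.
\end{theorem}

Thus almost every locally soluble Fermat curve of odd prime exponent $p$ over $\Q$ is a counterexample to the Hasse principle over all number fields of degree prime to $p$ at once. We do not determine the usual index when $n$ is not squarefree. Nor do we decide when a Fermat curve of index $1$ can be a counterexample.

Before \cite{Kraus2025}, Halberstadt and Kraus had given counterexamples for all odd prime exponents below $100$ (\cite{HK}). Infinite families were obtained by Kraus for small primes (\cite{Kraus2016}) and by Dong Quan for the exponents $12m$ with $m\geq 2$ (\cite{DQ}). Assuming the $abc$ conjecture, Dietmann and Marmon showed that for $n\geq 6$ almost all locally soluble Fermat curves over $\Q$ have no rational point (\cite{DM}). All these statements concern rational points rather than the index. Outside the class of Fermat curves, Clark constructed genus one curves of every index over every number field, without requiring local solubility (\cite{Clark}), and algebraic families of counterexamples go back to Colliot-Th\'el\`ene and Poonen (\cite{CTP}).

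Our lower bounds for the index all come from one reciprocity relation (Lemma~\ref{L:rec}). It is a version for divisors of the descent through $\Q(\sqrt[p]{r})$ used in \cite{Kraus2016} and \cite{Kraus2025}; see also \cite{PS}. Kraus works with the class group of this field. For Theorem~\ref{T1} we use instead a character ramified above two primes dividing a coefficient, so that no information on class groups is needed. These primes are found by a pigeonhole argument (Lemma~\ref{L:two}), an idea borrowed from the construction of solvable extensions (\cite{NSW}, Chapter IX). For Theorem~\ref{T2} the characters come from primes congruent to $-1$ modulo $p$, as do Kraus's ideal classes. Their values are triple symbols of R\'edei type. Cancellation in sums of such symbols was used by Koymans and Smith for cubic twists of elliptic curves (\cite{KS}). We also need the count of locally soluble Fermat curves due to Koymans, Paterson, Santens and Shute (\cite{KPSS}).

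Throughout, number fields are taken inside $\overline\Q\subset\mathbb C$.

\section{Upper bound for the index}\label{S2}
With $r=-c/a$ and $q=-b/a$, the curve \eqref{fermat} becomes
\begin{equation}\label{Crq}
C_{r,q}:\quad x^n-rz^n=qy^n.
\end{equation}
Let $\zeta$ be a primitive $n$-th root of unity and $\theta_0$ an $n$-th root of $r$. For $i\in\Z/n\Z$, put $\theta_i=\zeta^i\theta_0$ and $P_i=[\theta_i,0,1]$. The group $G_K=\Gal(\overline\Q/K)$ acts on the indices by $g\theta_i=\theta_{gi}$, and
\begin{equation}\label{affine}
gi=\omega(g)i+\kappa_r(g),\qquad\text{where}\quad g\zeta=\zeta^{\omega(g)}\quad\text{and}\quad g\theta_0=\zeta^{\kappa_r(g)}\theta_0.
\end{equation}

Let us prove the first assertion of Theorem~\ref{T1}. The lines $y=0$ and $x=\theta_iz$ cut out on $C$ the divisors $\sum_j P_j$ and $nP_i$. The first is defined over $K$, so the index divides $n$.

Suppose that $k\geq 1$ and that $K$ contains the $2^k$-th roots of unity. Consider the divisor
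$$D=\sum_{i=0}^{n-1}n_0\,i\,P_i.$$
Let $g\in G_K$. Since $n_0\omega(g)\equiv n_0\pmod n$, the coefficient of each $P_i$ in $D-gD$ is congruent to $n_0\kappa_r(g)$ modulo $n$. Hence $D-gD$ is an integral combination of line sections. It has degree $0$, so it is principal, and the class of $D$ is fixed by $G_K$. In the exact sequence
$$\Pic C\longrightarrow(\Pic C_{\overline\Q})^{G_K}\longrightarrow\Br K\longrightarrow\Br C$$
the last map is injective, because $C$ is locally soluble and $\Br K$ embeds in $\bigoplus_v\Br K_v$. Therefore $D$ is linearly equivalent to a divisor defined over $K$. Its degree $n_0(n-1)n/2$ is an odd multiple of $n/2$, so the index divides $n/2$.

\section{Characters and lower bounds for the index}\label{S3}
Let $C=C_{r,q}$. Let $L=K[X]/(X^n-r)$, which is a product of number fields, and let $\theta$ be the class of $X$. By a \emph{character} of $L$ we mean a continuous homomorphism $\chi:\A_L^*\to\Z/n\Z$ on the id\`eles that vanishes on $L^*$. It is \emph{admissible} if it also vanishes on $\A_K^*$. For a place $v$ of $K$, put $L_v=L\otimes_KK_v$ and let $\chi_v$ be the restriction of $\chi$ to $L_v^*$.

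Let $F$ be a finite extension of $K_v$ and $P=[x,y,1]$ a point of $C(F)$ with $y\neq 0$. Put
$$\delta(P)=N_{L\otimes_K F/L_v}(x-\theta)\in L_v^*.$$
We say that $\chi$ \emph{has invariant} $\iota_v\in\Z/n\Z$ at $v$ if $\chi_v(\delta(P))=[F:K_v]\,\iota_v$ for all such $F$ and $P$.

\begin{lemma}\label{L:rec}
Suppose that $\chi$ has an invariant $\iota_v$ at each place $v$, and that almost all the $\iota_v$ are zero. Then $I(C/K)\sum_v\iota_v=0$ in $\Z/n\Z$.
\end{lemma}

\begin{proof}
Let $P=[x,y,1]$ be a closed point of $C$ with $y\neq0$, and let $K'$ be its residue field. The image in $L_v$ of $\xi=N_{L\otimes K'/L}(x-\theta)\in L^*$ is the product of the elements $\delta(P)$ attached to the completions of $K'$ above $v$. Hence $0=\chi(\xi)=[K':K]\sum_v\iota_v$. Every divisor is linearly equivalent to one whose support avoids $yz=0$, so the degrees $[K':K]$ have greatest common divisor $I(C/K)$.
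\end{proof}

\begin{lemma}\label{L:loc}
Let $\chi$ be an admissible character and $v$ a place of $K$.
\begin{itemize}
\item[1)] If $\chi_v=\psi\circ N_{L_v/K_v}$ for a homomorphism $\psi:K_v^*\to\Z/n\Z$, then $\chi$ has invariant $\psi(q)$ at $v$.
\end{itemize}
If $v$ is finite and $v(n)=v(r)=0$, then $\chi$ has invariant $0$ at $v$ in each of the following cases.
\begin{itemize}
\item[2)] The character $\chi_v$ is unramified and $n$ divides $v(q)$.
\item[3)] The integer $v(q)$ is prime to $n$, the $\theta_i$ lie in $K_v$, their differences are $n$-th powers in $K_v$, and the $n$ components $\chi_i$ of $\chi_v$ on $L_v^*=\prod_iK_v^*$ all vanish at $q$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\prod_i(x-\theta_i)=qy^n$, which gives 1). In the other two cases the differences $\theta_i-\theta_j$ with $i\neq j$ are units, and units congruent to $1$ are $n$-th powers. If $x$ is not integral, then $x-\theta$ is $x$ times an $n$-th power. Thus $\delta(P)$ lies in $K_v^*L_v^{*n}$, on which $\chi_v$ vanishes. Assume now that $x$ is integral. At most one of the $x-\theta_i$ is not a unit.

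In case 2), the valuations of the $x-\theta_i$, normalized on $F$, are therefore multiples of $n$. So $x-\theta$, and with it $\delta(P)$, is a unit times an $n$-th power.

In case 3), suppose first that $x-\theta_i$ is not a unit. For $j\neq i$, the element $x-\theta_j$ is congruent to $\theta_i-\theta_j$, so it is an $n$-th power. Hence $x-\theta_i\in qF^{*n}$ and $\chi_v(\delta(P))=[F:K_v]\chi_i(q)=0$. Suppose next that all the $x-\theta_i$ are units. Then $qy^n$ is a unit, so $n$ divides the ramification index of $F/K_v$. The norm of any unit of $F$ is then an $n$-th power in $K_v$, and $\delta(P)\in L_v^{*n}$.
\end{proof}

\section{Choice of the coefficients}\label{S4}
Fix a divisor $d$ of $\nu(n,K)$ and put $m=n/d$. We look for a curve and a character whose invariants add up to $m$.

\subsection{The integer $r$}
Let $\rho$ be a prime number unramified in $K(\zeta)$. We take
$$r=\rho^m\quad\text{and}\quad\theta_0=\rho^{1/d}.$$
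Let $M$ be a finite Galois extension of $\Q$ containing $K$, $\zeta$, $\theta_0$ and the $n$-th roots of all the $\theta_i-\theta_j$. Put $G=\Gal(M/\Q)$ and $\Delta=\Gal(M/K)$. By Eisenstein's criterion, $X^d-\rho$ is irreducible over $K(\zeta)$. So some $\sigma\in\Delta$ acts on the indices by $i\mapsto i+m$. We let $\Delta$ act on functions of $i$ by $(g\alpha)(i)=\alpha(g^{-1}i)$.

\begin{lemma}\label{L:alpha}
There exist a function $\alpha:\Z/n\Z\to\Z/n\Z$ and an element $\lambda=\sum\lambda_gg$ of $(\Z/n\Z)[\Delta]$ such that $\sum_i\alpha(i)=0$, $\sum_g\lambda_g=0$, and $\lambda\alpha$ is the constant function $m$.
\end{lemma}

\begin{proof}
We may choose the values of $\alpha$ and the coefficients of $\lambda$ separately modulo $n_0$ and modulo $2^k$. Modulo $n_0$, take $\alpha(i)=i$ and $\lambda=1-\sigma$. We now work modulo $2^k$, with $k\geq 1$.

If $m$ is even, take $\lambda=1-\sigma$, with $\alpha(i)=i+m/2$ when $m$ divides $i$ and $\alpha(i)=i$ otherwise. The sum of the values of $\alpha$ is $n(n-1)/2+n/2\equiv0$.

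If $m$ is odd, then $d$ does not divide $n/2$, so $\nu(n,K)=n$. Hence there is $h\in\Delta$ with $\omega(h)\not\equiv1\pmod{2^k}$. For $j\in\Z/2^k\Z$, let $e_j$ be the indicator function of the condition $i\equiv j\pmod{2^k}$. Take $\alpha=e_1-e_0$. Let $J$ be the augmentation ideal of $(\Z/2^k\Z)[\Delta]$, and compute modulo $J\alpha$. The powers of $\sigma$ induce all the translations of $\Z/2^k\Z$, so $e_{j+1}-e_j\equiv\alpha$, and hence $e_j-e_{j'}\equiv(j-j')\alpha$. It follows that $\alpha\equiv h\alpha\equiv\omega(h)\alpha$, so $2^{k-1}\alpha\equiv0$. The constant function $1$ thus satisfies
$$1=\sum_j(e_j-e_0)\equiv2^{k-1}(2^k-1)\alpha\equiv0.$$
Every constant function therefore lies in $J\alpha$, which proves the lemma.
\end{proof}

Fix such a pair $(\alpha,\lambda)$, and put $\lambda_g=0$ for $g\in G\setminus\Delta$.

\subsection{Three prime numbers}
Let $S$ consist of the real place of $\Q$, the prime $\rho$, the primes up to $n^4$ and the primes ramified in $M$. Call an integer $\pi$ of $M$ \emph{good} if it generates a prime ideal of degree $1$ not lying above $S$, and if it is an $n$-th power in $M_w$ for every place $w$ above $S$. The conjugates of a good element are good. We shall use the following facts.
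\begin{itemize}
\item[1)] Since $M$ is Galois and totally imaginary, the norm of a good element is a prime number that splits completely in $M$. It is an $n$-th power in $\Q_v$ for all $v\in S$.
\item[2)] Modulo any ideal prime to $S$, every invertible class contains good elements of arbitrarily large norm. This follows from Dirichlet's theorem for ray classes.
\item[3)] For coprime good elements, the $n$-th power reciprocity law reads $\leg{\pi}{\pi'}=\leg{\pi'}{\pi}$.
\end{itemize}

\begin{lemma}\label{L:two}
There exist good elements $\pi_1,\pi_2$, with distinct norms $\ell_1,\ell_2$, such that $\gamma=\pi_1/\pi_2$ is an $n$-th power in $M_w$ for every $w$ dividing $\ell_1\ell_2$ other than $w_1=(\pi_1)$ and $w_2=(\pi_2)$.
\end{lemma}

\begin{proof}
Choose successively good elements $\varpi_1,\varpi_2,\dots$, with strictly increasing norms, such that
$$\varpi_j\equiv\varpi_i\pmod{g\varpi_i}\qquad\text{for all $i<j$ and all $g\in G$, $g\neq1$.}$$
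The family of symbols $\leg{\varpi_i}{g\varpi_i}$, indexed by $g\neq1$, takes only finitely many values. Let $i<j$ be two indices for which it is the same, and put $\pi_1=\varpi_i$ and $\pi_2=\varpi_j$. Let $g\neq1$. Then $\gamma\equiv1\pmod{g\pi_1}$. The congruence for $g^{-1}$ gives $g\pi_2\equiv g\pi_1\pmod{\pi_1}$, so
$$\leg{\pi_1}{g\pi_2}=\leg{g\pi_2}{\pi_1}=\leg{g\pi_1}{\pi_1}=\leg{\pi_1}{g\pi_1}=\leg{\pi_2}{g\pi_2}.$$
Thus $\gamma$ is also an $n$-th power modulo $g\pi_2$. Hensel's lemma concludes.
\end{proof}

Identify $\mu_n$ with $\Z/n\Z$, and let $\psi=(\psi_w)$ be the character of $M$ given by the Hilbert symbols $(\gamma,\cdot)_w$. We have $\psi_w=0$ if $w$ lies above $S$, and also if $w$ divides $\ell_1\ell_2$ and $w\neq w_1,w_2$. The character $\psi$ is ramified only at $w_1$ and $w_2$. At these two places, its restriction to the units factors through the residue field and is surjective.

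\begin{lemma}\label{L:three}
There exists a good element $\pi_3$, of norm $\ell_3\neq\ell_1,\ell_2$, such that, with $w_3=(\pi_3)$ and $q_0=\ell_1\ell_2\ell_3$, we have
$$\psi_w(q_0)=0\quad\text{for all }w\mid\ell_1\ell_2,\qquad\psi_{g^{-1}w_3}(\ell_3)=\lambda_g\quad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
Put $e=\psi_{w_1}(\ell_1\ell_2)$. The product formula gives $\psi_{w_2}(\ell_1\ell_2)=-e$. Choose elements $a_g\in\Z/n\Z$, for $g\in G$, whose sum is $-e$. By prescribing $\pi_3$ modulo the distinct primes $gw_1$ and $gw_2$, we can arrange that
$$\psi_{w_1}(g^{-1}\pi_3)=a_g\quad\text{and}\quad\psi_{w_2}(g^{-1}\pi_3)=-a_g-\lambda_g\qquad\text{for all }g\in G.$$
Summing over $g$ gives $\psi_{w_1}(\ell_3)=-e$ and $\psi_{w_2}(\ell_3)=e$, whence the first condition. The product formula for $g^{-1}\pi_3$ gives $\psi_{g^{-1}w_3}(g^{-1}\pi_3)=\lambda_g$. This is the second condition, because $\psi$ is unramified at $g^{-1}w_3$.
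\end{proof}

\section{Computation of the index -- End of the proof of Theorem \ref{T1}}\label{S5}
Put $S'=S\cup\{\ell_1,\ell_2,\ell_3\}$. Let $\Omega$ be a finite Galois extension of $\Q$ containing $M(\sqrt[n]{\gamma})$ and the square roots of the primes in $S'$. No place in $S'$ splits completely in $\Omega$.

\begin{proposition}\label{P:index}
Let $u\in\Q^*$ be an $n$-th power in $\Q_v$ for all $v\in S'$. Suppose that every prime $\ell$ with $n\nmid v_\ell(u)$ splits completely in $\Omega$. Put $q=q_0u$. Then $C=C_{r,q}$ is locally soluble over $\Q$, and $I(C/K)=d$.
\end{proposition}

\begin{proof}
At a place in $S$, the number $q$ is an $n$-th power, so there is a local point with $z=0$. At a prime that splits completely in $M$, there is one with $y=0$. At any other prime $\ell$, the integer $n$ divides $v_\ell(q)$, so $C$ has good reduction. Since $\ell>n^4$, Weil's bound and Hensel's lemma give a point over $\Q_\ell$.

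The point $P_0$ has degree $d$ over $K$, so $I(C/K)$ divides $d$. Let $j_i:L\to M$ be the $K$-homomorphism sending $\theta$ to $\theta_i$, extended to the id\`eles, and put
$$\chi=\sum_i\alpha(i)\,\psi\circ j_i.$$
This character is admissible because $\sum\alpha(i)=0$. Let $v$ be a place of $K$, lying above the place $\ell$ of $\Q$.

If $\ell$ is in $S$ or splits completely in $\Omega$, then $\chi_v=0$. If $\ell$ is not in $S'$ and does not split completely in $\Omega$, then assertion 2) of Lemma~\ref{L:loc} applies. In both cases $\chi$ has invariant $0$ at $v$.

Suppose that $\ell$ divides $q_0$. All the completions of $K$ and $M$ above $\ell$ are then equal to $\Q_\ell$. Choose a place $w$ of $M$ above $v$, and use it to view the $\theta_i$ in $\Q_\ell$ and to identify $L_v$ with $\prod_i\Q_\ell$. For $\xi=(\xi_i)\in L_v$ and $g\in\Delta$, the component of $j_i(\xi)$ at $g^{-1}w$ is $\xi_{gi}$. The components of $\chi_v$ are therefore
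$$\chi_i=\sum_{g\in\Delta}(g\alpha)(i)\,\psi_{g^{-1}w}.$$
If $\ell$ is $\ell_1$ or $\ell_2$, then $\chi_i(q)=0$ by Lemma~\ref{L:three}, and the invariant is $0$ by assertion 3) of Lemma~\ref{L:loc}. If $\ell=\ell_3$ and $w_3$ does not lie above $v$, then $\chi_v=0$, since $\lambda_g=0$ outside $\Delta$. Finally, if $w_3$ lies above $v$, take $w=w_3$. Each $\chi_i$ is unramified and takes at $\ell_3$ the value $(\lambda\alpha)(i)=m$. So the $\chi_i$ are all equal, and the invariant is $m$ by assertion 1) of Lemma~\ref{L:loc}.

Lemma~\ref{L:rec} now shows that $n$ divides $mI(C/K)$, that is, $d$ divides $I(C/K)$.
\end{proof}

\subsection{End of the proof}
Let $h\in\Z[t]$ be the minimal polynomial of an integral generator of $\Omega$. It has a root in $\Q_v$ only if $v$ splits completely in $\Omega$. In particular it is positive on $\R$. For an integer $N\geq1$, put
$$u(t)=\frac{h(t+N)}{h(t)}\quad\text{and}\quad Q(t)=q_0u(t).$$
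Let $\ell$ be a prime that does not split completely in $\Omega$. There is $\varepsilon_\ell>0$ such that, for all $t\in\Q_\ell$,
$$|h(t)|_\ell\geq\varepsilon_\ell\max(1,|t|_\ell)^{\deg h},\qquad |h(t+N)-h(t)|_\ell\leq|N|_\ell\max(1,|t|_\ell)^{\deg h}.$$
We can thus choose $N$ so that $u(t)$ is always an $n$-th power in $\Q_\ell$, for each of the finitely many such $\ell$ that lie in $S'$ or divide the discriminant of $h$. For the remaining ones, $h$ has no root modulo $\ell$, and $u(t)$ is an $\ell$-adic unit. Proposition~\ref{P:index} therefore applies to $u(t)$ for every $t\in\Q$.

The polynomials $h(t)$ and $h(t+N)$ are separable and coprime. So for every large prime $\ell$ that splits completely in $\Omega$, there is $t\in\Z$ with $v_\ell(Q(t))=1$. The Jacobian of the corresponding curve has bad reduction at the places of $K$ above $\ell$, by Proposition~\ref{P:bad} of the Appendix. Hence infinitely many $K$-isomorphism classes occur, and Theorem~\ref{T1} is proved.

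\section{Characters of pure fields of degree $p$}\label{S6}
We turn to Theorem~\ref{T2}, and drop the notation of Sections~\ref{S4} and~\ref{S5}. From now on $K=\Q$, the letter $p$ denotes an odd prime dividing $n$, and implied constants depend only on $n$. We apply Section~\ref{S3} and formula \eqref{affine} with the exponent $p$. For $r\in\Q^*$ we take $\theta_0$ real, so that $\kappa_{rr'}=\kappa_r+\kappa_{r'}$.

Let $W$ be the group $\F_p$ on which $G_\Q$ acts through $\omega^{-1}$. For a prime $\ell\neq p$, the unramified subgroup of $H^1(\Q_\ell,W)$ has order $p$ if $\ell\equiv1\pmod p$, and is trivial otherwise. Let $R$ be a finite set of primes congruent to $-1$ modulo $p$, and $R'$ a finite set of primes congruent to $1$ modulo $p$.

\begin{lemma}\label{L:B}
There is a subspace $B$ of $H^1(\Q,W)$, of dimension at least $|R|-|R'|-O(1)$, with the following properties. Its elements are locally trivial at $p$ and at the primes of $R'$, and are unramified outside $R$. Each of its nonzero elements is ramified at some prime of $R$.
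\end{lemma}

\begin{proof}
Restriction and Kummer theory identify $H^1(\Q,W)$ with the $\omega^2$-eigenspace of $\Q(\zeta)^*\otimes\F_p$. For $\ell\in R$, the group $\F_p^*/\{\pm1\}$ permutes the primes of $\Q(\zeta)$ above $\ell$ simply transitively. So, in the $\F_p$-vector space with basis the primes above $R$, the $\omega^2$-eigenspace has dimension $|R|$. A subspace of bounded codimension maps to zero in the class group tensored with $\F_p$. Taking eigenspaces is exact, so this subspace lifts to $H^1(\Q,W)$. Local triviality then imposes $O(1)$ linear conditions at $p$, and one at each prime of $R'$.
\end{proof}

We represent the elements of $B$ by cocycles, in a linear way. For $r\in\Q^*$, let $\Sigma(r)$ consist of $p$, the primes of $R$, and the primes $\ell$ with $v_\ell(r)\neq0$.

\begin{lemma}\label{L:phi}
Let $\beta\in B$. Suppose that the primes of $\Sigma(r)$ congruent to $1$ modulo $p$ all lie in $R'$. There is a continuous map $\phi:G_\Q\to\F_p$, vanishing on the inertia groups outside $\Sigma(r)$, such that
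\begin{equation}\label{phi}
\phi(gh)=\phi(g)+\phi(h)+\omega(g)\beta(g)\kappa_r(h).
\end{equation}
\end{lemma}

\begin{proof}
The last term represents $\beta\cup\kappa_r\in H^2(\Q,\F_p)$. This group embeds in the Brauer group of $\Q(\zeta)$, so its locally trivial classes vanish. By local duality, $H^2(\Q_v,\F_p)=0$ unless $v$ is a prime congruent to $1$ modulo $p$. At such a prime, either $\beta$ is locally trivial, or $\beta$ and $\kappa_r$ are both unramified. So the cup product vanishes, and \eqref{phi} has a solution.

On the inertia groups at a prime $\ell\notin\Sigma(r)$ we have $\omega=1$ and $\beta=\kappa_r=0$. By \eqref{phi}, the map $\phi$ is a homomorphism on each of them, and is invariant under conjugation there. This homomorphism is zero for almost all $\ell$. When it is nonzero, we have $\ell\equiv1\pmod p$, and it is the restriction of a character $G_\Q\to\F_p$ ramified only at $\ell$. We subtract these characters from $\phi$.
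\end{proof}

Given such a triple $(\beta,r,\phi)$, the formula
\begin{equation}\label{torsor}
g(s,i)=\big(s+\omega(g)\beta(g)i+\phi(g),\ \omega(g)i+\kappa_r(g)\big)
\end{equation}
defines an action of $G_\Q$ on $\F_p^2$ that commutes with the translations of $s$. It thus defines an $\F_p$-torsor over $\Spec L$, where $L=\Q[X]/(X^p-r)$. Class field theory attaches to it a character $\chi$ of $L$, which is unramified outside $\Sigma(r)$ and linear in $(\beta,\phi)$. The restriction of $\chi$ to $\A_\Q^*$ corresponds to the corestriction of the torsor, which is
$$g\longmapsto\sum_{i\in\F_p}\big(\omega(g)\beta(g)i+\phi(g)\big)=0.$$
Hence $\chi$ is admissible.

Let $\ell\notin\Sigma(r)$ be a prime congruent to $-1$ modulo $p$, and $g$ a Frobenius element at $\ell$. The only index fixed by $g$ is $\kappa_r(g)/2$. So $L$ has exactly one prime of degree $1$ above $\ell$, and the value of $\chi$ at this prime is
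\begin{equation}\label{frob}
\chi\langle\ell\rangle=\phi(g)-\tfrac12\beta(g)\kappa_r(g).
\end{equation}
For fixed $\beta$, this expression is additive in $(\kappa_r,\phi)$.

\begin{lemma}\label{L:chi}
Let $\chi$ be the character attached to $(\beta,r,\phi)$.
\begin{itemize}
\item[1)] Suppose that $\beta$ is locally trivial at $v$, or that $v\in R$ and $p\nmid v(r)$. Then $\chi_v=\psi_v\circ N_{L_v/\Q_v}$ for some homomorphism $\psi_v:\Q_v^*\to\F_p$.
\item[2)] If $\beta\neq0$ and $r$ is a unit at the primes of $R$, then $\chi\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
1) In the first case, $\omega\beta=t(\omega-1)$ on a decomposition group at $v$, for some $t\in\F_p$. An element $g$ of this group translates the coordinate $s-ti$ by $\phi(g)-t\kappa_r(g)$, which does not depend on $i$. So the local torsor comes from $\Q_v$ by base change, and $\chi_v$ factors through the norm. In the second case, $L_v$ is a totally ramified field extension of $\Q_v$, and the units of both fields are $p$-th powers. The norm then induces an isomorphism $L_v^*/L_v^{*p}\to\Q_v^*/\Q_v^{*p}$.

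2) There is an inertia element $g$ at a prime of $R$ with $\beta(g)\neq0$. It fixes every index $i$, but it acts nontrivially in \eqref{torsor}. So the torsor is not trivial.
\end{proof}

\section{The prime factors of the coefficients}\label{S7}
Put $f(u)=1/\gcd(n,u-1)$ and
$$A=\frac1{\varphi(n)}\sum_{u\in(\Z/n\Z)^*}f(u).$$
By \cite{KPSS}, Theorem 1.1, the number of triples in $E(H)$ with $\gcd(a,b,c)=1$ is asymptotic to a positive constant times $H^3(\log H)^{3A-3}$. In particular,
\begin{equation}\label{kpss}
|E(H)|\gg H^3(\log H)^{3A-3}.
\end{equation}
Let $A_+$ and $A_-$ be the contributions to $A$ of the classes $u\equiv1$ and $u\equiv-1\pmod p$. The Chinese remainder theorem gives
\begin{equation}\label{Apm}
0<3A_+\leq pA_+\leq A_-.
\end{equation}

Let $H$ be large. Put $T=\log\log H$ and $y_j=\exp\big((\log H)^{j/10}\big)$. Let $\cP_1$ and $\cP_2$ be the sets of primes congruent to $-1$ modulo $n$ in $(y_6,y_7]$ and in $(y_8,y_9]$ respectively. By a triple we now mean a triple of nonzero integers in $[-H,H]^3$. To a triple $(a,b,c)$ we attach the sets of primes
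$$R=\{\ell\leq y_6:\ \ell\equiv-1\bmod p,\ v_\ell(ac)=1\},\qquad R'=\{\ell:\ \ell\equiv1\bmod p,\ \ell\mid abc\}.$$
We call the triple \emph{typical} if the following conditions hold.
\begin{itemize}
\item[1)] We have $|R|-|R'|\geq A_-T/10$.
\item[2)] The integer $c$ has a prime factor in $\cP_1$, and $b$ has one in $\cP_2$.
\item[3)] The integer $abc$ has at most $T^2$ distinct prime factors, and is not divisible by the square of a prime greater than $y_6$.
\end{itemize}

\begin{proposition}\label{P:typ}
There is $\eta_0>0$ such that all but $O\left(|E(H)|(\log H)^{-\eta_0}\right)$ of the triples in $E(H)$ are typical.
\end{proposition}

\begin{proof}
If $e$ is a product of $j$ distinct primes, at most $8H^33^j/e$ triples satisfy $e\mid abc$. When the $j$ primes run through a set $\cP$, the sum of these bounds is at most
\begin{equation}\label{tail}
\frac{8H^3}{j!}\Big(3\sum_{\ell\in\cP}\frac1\ell\Big)^j.
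\end{equation}
Put $z=H^{1/T^3}$, so that $\sum_{z<\ell\leq H}1/\ell\ll\log T$. By \eqref{tail}, there are $O(H^3(\log H)^{-10})$ triples for which $abc$ has more than $T^2$ prime factors, or more than $A_-T/100$ prime factors above $z$. The condition on squares excludes $O(H^3/y_6)$ triples. By \eqref{kpss} we may ignore all of these.

For a prime $\ell$, put $\epsilon_\ell=0$ if $v_\ell(abc)=1$ and minus the ratio of the two coefficients prime to $\ell$ is not an $n$-th power modulo $\ell$. Put $\epsilon_\ell=1$ otherwise. Solubility over $\Q_\ell$ forces $\epsilon_\ell=1$. Let $\cP$ be a set of primes up to $z$, and select $s$ of the three coefficients. Let $Y_\ell$ be $1$ if $\ell$ lies in $\cP$ and divides their product, and $0$ otherwise. (What follows also holds with ``divides exactly once''.) Put
$$Y=\sum_\ell Y_\ell\quad\text{and}\quad\mu=s\sum_{\ell\in\cP}\frac{f(\ell)}\ell.$$
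Let $t=1\pm1/100$. The function $F_\ell=\epsilon_\ell t^{Y_\ell}-1$ depends only on the triple modulo $\ell^2$, is at most $1$ in absolute value, and vanishes unless $\ell\mid abc$. Its mean value is
$$\overline{F_\ell}=\frac{3f(\ell)-3+s(t-1)f(\ell)\mathbf 1_{\cP}(\ell)}{\ell}+O(\ell^{-2}).$$
Expand $\prod_{\ell\leq z}(1+F_\ell)$ and sum over all triples. The terms involving at most $T^2$ primes are $H^{o(1)}$ in number and have period $H^{o(1)}$. Each therefore contributes $8H^3$ times its mean value, with an error $O(H^{2+o(1)})$. By \eqref{tail}, the other terms contribute $O(H^3(\log H)^{-10})$ in total, as do the corresponding terms of $8H^3\prod(1+\overline{F_\ell})$. Mertens' theorem in arithmetic progressions and \eqref{kpss} now give
$$\sum_{E(H)}t^Y\ll H^3(\log z)^{3A-3}e^{(t-1)\mu}\ll|E(H)|\,T^9e^{(t-1)\mu}.$$
Divide by $t^{t\mu}$, and note that $t\log t>t-1$. If $\mu\gg T$, we find that $|Y-\mu|\leq\mu/100$ outside a proportion $O((\log H)^{-\eta_0})$ of $E(H)$, for some $\eta_0>0$.

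We apply this four times. For the prime factors of $c$ in $\cP_1$, and for those of $b$ in $\cP_2$, we have $\mu\gg T$, which gives condition 2). For $Y=|R|$ we have $\mu\sim\frac65A_-T$, and for $Y=|R'\cap[1,z]|$ we have $\mu\sim3A_+T$. With \eqref{Apm}, this gives condition 1).
\end{proof}

\section{A bilinear sum -- End of the proof of Theorem \ref{T2}}\label{S8}
For a typical triple, write $c=c_0\ell_1$ and $b=b_0\ell_2$, where $\ell_1$ is the largest prime factor of $c$ in $\cP_1$ and $\ell_2$ the largest prime factor of $b$ in $\cP_2$. Let $X_1,X_2$ be the powers of $2$ with $X_j<\ell_j\leq2X_j$. We divide the typical triples into \emph{blocks} according to the value of $(a,b_0,c_0,X_1,X_2)$.

Fix a block. In it, the pair $(\ell_1,\ell_2)$ runs through a product set $\cQ_1\times\cQ_2$, neither prime divides $ab_0c_0$, and the sets $R$ and $R'$ are constant. The space $B$ of Lemma~\ref{L:B} satisfies
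\begin{equation}\label{sizeB}
|B|\gg(\log H)^{A_-/10}.
\end{equation}
Let $V$ consist of the real place, the primes up to $n^4$ and the primes dividing $ab_0c_0$. The \emph{type} of $\ell_j$ is its image in $\prod_{v\in V}\Q_v^*/\Q_v^{*n}$. There are $\exp(O(T^2))$ types.

Put $r_0=-c_0/a$, $r=r_0\ell_1$ and $q=-b_0\ell_2/a$. The curve $C$ maps onto the curve
$$C':\quad x^p-rz^p=qy^p,$$
so $I(C'/\Q)$ divides $I(C/\Q)$. By Lemma~\ref{L:phi}, choose maps $\phi_{r_0}$ for $r_0$, and $\phi_{\ell_1}$ for each $\ell_1\in\cQ_1$, depending linearly on $\beta\in B$. Let $\chi$ be the character attached to $(\beta,r,\phi_{r_0}+\phi_{\ell_1})$. It does not depend on $\ell_2$.

At the primes not dividing $pabc$, this character has invariant $0$ for $C'$, by assertion 2) of Lemma~\ref{L:loc}. At any other place $v$, either $\beta$ is locally trivial, or $v\in R$ and $v(r)=\pm1$. By Lemmas~\ref{L:chi} and~\ref{L:loc}, the invariant there is $\psi_v(q)$, and we may choose $\psi_v$ linearly in $\beta$ and independently of $\ell_2$. For $v\in V$, this invariant depends on $\ell_2$ only through its type. The units of $\Q_{\ell_1}$ and $\Q_{\ell_2}$ are $p$-th powers, so the invariant is $0$ at $\ell_1$ and $\chi\langle\ell_2\rangle$ at $\ell_2$. The sum of the invariants is thus a linear form in $\beta$ of the shape
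\begin{equation}\label{Phi}
\Phi(\beta,\ell_1,\ell_2)=\chi\langle\ell_2\rangle+\big(\text{a function of $\beta$, $\ell_1$ and the type of $\ell_2$}\big).
\end{equation}

\begin{proposition}\label{P:bil}
Let $Z_\beta$ be the sum of $\zeta^{\Phi(\beta,\ell_1,\ell_2)}$ over the triples of the block that lie in $E(H)$. If $\beta\neq0$, then
$$Z_\beta\ll X_1X_2\exp\big(-(\log H)^{1/11}\big).$$
\end{proposition}

\begin{proof}
Fix the types of $\ell_1$ and $\ell_2$. They determine whether $C$ has points at the places of $V$. By Weil's bound, $C$ has points at all primes outside $V\cup\{\ell_1,\ell_2\}$. It has one at $\ell_1$ exactly when $q$ is an $n$-th power modulo $\ell_1$, and at $\ell_2$ exactly when $r$ is an $n$-th power modulo $\ell_2$. Since $\ell_j\equiv-1\pmod n$, these two conditions always hold if $n$ is odd. If $n$ is even, they are detected by the following product of Legendre symbols:
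$$\frac14\left(1+\leg{-ab_0\ell_2}{\ell_1}\right)\left(1+\leg{-ac_0\ell_1}{\ell_2}\right).$$
In that case the types also determine $\ell_1$ and $\ell_2$ modulo $4$. Let $\chi^{\ell_1}$ be the character attached to $(\beta,\ell_1,\phi_{\ell_1})$. By quadratic reciprocity, \eqref{Phi} and the additivity of \eqref{frob}, the sum $Z_\beta$ splits into $\exp(O(T^2))$ sums of the form
$$Z=\sum_{\ell_1\in\cQ_1}\sum_{\ell_2\in\cQ_2}\xi_1(\ell_1)\xi_2(\ell_2)\leg{\ell_2}{\ell_1}^e\zeta^{\chi^{\ell_1}\langle\ell_2\rangle},\qquad|\xi_j|\leq1,\quad e\in\{0,1\}.$$
The Cauchy--Schwarz inequality and \eqref{frob} give
\begin{equation}\label{CS}
|Z|^2\leq X_2\sum_{\ell_1,\ell_1'\in\cQ_1}\Bigg|\sum_{\substack{X_2<\ell\leq2X_2\\ \ell\equiv-1\bmod p}}\leg{\ell}{\ell_1\ell_1'}^e\zeta^{\chi'\langle\ell\rangle}\Bigg|,
\end{equation}
where $\ell$ runs through primes and $\chi'$ is attached to $(\beta,\ell_1/\ell_1',\phi_{\ell_1}-\phi_{\ell_1'})$. The terms with $\ell_1=\ell_1'$ contribute at most $X_1X_2^2\ll X_1^2X_2^2/y_6$.

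Suppose that $\ell_1\neq\ell_1'$. By Lemma~\ref{L:chi}, $\chi'$ is a character of order $p$ of the field $L'=\Q\big(\sqrt[p]{\ell_1/\ell_1'}\big)$. The inner sum in \eqref{CS} can be read as a sum over the primes of degree $1$ of $L'$ whose norm is $-1$ modulo $p$. We detect this congruence with Dirichlet characters modulo $p$. Up to $O(\sqrt{X_2})$, the inner sum becomes an average of sums of Hecke characters $\Xi$ over the prime ideals of $L'$ with norm in $(X_2,2X_2]$. Each $\Xi$ is the product of $\zeta^{\chi'}$ and a character of order dividing $p-1$, so it is not real.

For a nonreal Hecke character of finite order there is no exceptional zero, and the prime ideal theorem (\cite{IK}, Theorems 5.13 and 5.35) gives
$$\sum_{X<N\mathfrak l\leq2X}\Xi(\mathfrak l)\ll X(\log XD)^4\exp\left(-\frac{\eta_1\log X}{\sqrt{\log X}+\log D}\right).$$
Here $D$ is the absolute value of the discriminant of the field times the norm of the conductor, and both $\eta_1>0$ and the implied constant depend only on the degree. In our case $D$ is composed of $p$, $\ell_1$, $\ell_1'$ and the primes of $R$, with bounded exponents. Hence
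$$\log D\ll T^2\log y_6+\log y_7\ll(\log H)^{7/10},\qquad\text{whereas}\quad\log X_2\gg(\log H)^{8/10}.$$
We obtain $Z\ll X_1X_2\exp(-\eta_2(\log H)^{1/10})$ for some $\eta_2>0$, and the proposition follows.
\end{proof}

\subsection{End of the proof}
If $p$ does not divide $I(C/\Q)$, then Lemma~\ref{L:rec}, applied to $C'$, shows that the linear form $\Phi(\cdot,\ell_1,\ell_2)$ vanishes on $B$. In a given block, the number of triples of $E(H)$ for which it vanishes is
$$\frac1{|B|}\sum_{\beta\in B}Z_\beta.$$
We sum over the blocks. By \eqref{sizeB}, the terms with $\beta=0$ contribute $O(|E(H)|(\log H)^{-A_-/10})$. There are $O((\log H)^2)$ pairs $(X_1,X_2)$, and at most $8H^3/(X_1X_2)$ blocks for each of them. By Proposition~\ref{P:bil}, the terms with $\beta\neq0$ therefore contribute $O(H^3(\log H)^{-10})$. Together with \eqref{kpss} and Proposition~\ref{P:typ}, this proves the first assertion of Theorem~\ref{T2}.

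If $n$ is squarefree, then $\nu(n,\Q)$ is the product of the odd primes dividing $n$. The second assertion thus follows from the first and from Theorem~\ref{T1}.

\section{Appendix}
We prove the statement used in Section~\ref{S5} to separate the isomorphism classes.

\begin{proposition}\label{P:bad}
Let $K$ be a number field and $v$ a finite place of $K$ with $v(n)=v(r)=0$ and $v(q)=1$. The Jacobian of the curve \eqref{Crq} has bad reduction at $v$.
\end{proposition}

\begin{proof}
The curve $C_{r,1}$ has good reduction at $v$, and $C_{r,q}$ is obtained from it by the substitution $y\mapsto q^{1/n}y$. Consider the rational Tate module of the Jacobian of $C_{r,q}$, at a prime other than the residue characteristic of $v$. Inertia at $v$ acts on it through the automorphisms $y\mapsto\xi y$ with $\xi\in\mu_n$, and all of them occur because $v(q)=1$. The quotient of the curve by these automorphisms is the projective line, so inertia fixes no nonzero vector. The Tate module is nonzero since $n\geq3$. It is therefore ramified at $v$, and the reduction is bad.
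\end{proof}

\end{document}
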